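\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\DIVE}{\mathsf{div}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\sM}{\mathsf M}
\newcommand{\bF}{\mathbb F}
\newcommand{\Lm}{\mathscr L}
\newcommand{\Hm}{\mathcal H}
\newcommand{\eps}{\varepsilon}
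\newcommand{\one}{\mathbf 1}
\newcommand{\KR}{\mathrm{KR}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\BL}{\mathrm{BL}}

\title[A short proof of homogenisation for minimum-cost flows]{A short proof of stochastic homogenisation for nonlinear minimum-cost flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gladbach, Maas and Portinale on the $\Gamma$-convergence of nonconvex, multi-species minimum-cost flow problems on stationary random graphs. The effective energy density is obtained from a cell problem in which the divergence constraint is penalised. Subadditivity of this problem yields a single inequality, from which both the absolutely continuous and the singular part of the lower bound follow. The proof needs no uniform flows, no blow-up, and no structure theory for singular measures. We also spell out three conditions that the original proof uses tacitly, and show that none of them can be omitted.
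\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The scaling limit of minimum-cost flow problems on stationary random graphs was identified by Gladbach, Maas and Portinale \cite{GMP}. The purpose of this article is to give a simpler proof of their theorem.

\subsection*{Minimum-cost flows and their scaling limit}
Consider a graph $(\cX,\cE)$ embedded in $\R^d$ and a finite-dimensional space $V$, whose coordinates label the transported species. Given sources and sinks $m:\cX\to V$, one minimises a cost such as
\[
\sum_{(x,y)\in\cE} f_{xy}\bigl(J(x,y)\bigr)
\qquad\text{subject to}\qquad
\sum_{y\sim x}J(x,y)=m(x)\quad\text{for all }x\in\cX
\]
over antisymmetric $J:\cE\to V$. The graph and the costs are random and stationary. The costs are Lipschitz and grow linearly, but they need not be convex. The main result of \cite{GMP}, which is Theorem~\ref{thm:main} below, says that after shrinking the graph by a factor $\eps\to0$ these problems $\Gamma$-converge almost surely to the minimisation of
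\[
\int f\Bigl(\frac{d\nu}{d\Lm^d}\Bigr)\,dx+\int f^\infty\Bigl(\frac{d\nu}{d|\nu|}\Bigr)\,d|\nu^s|
\qquad\text{subject to}\qquad \dive\nu=\mu .
\]

\subsection*{The effective energy density}
In \cite{GMP}, the density $f$ comes from a cell problem whose boundary values are prescribed by a discrete uniform flow, which has to be constructed first. The lower bound is proved by the blow-up method \cite{FM92}, and each blown-up flow has to be corrected into an exact competitor. At singular points this involves the theorem of De Philippis and Rindler \cite{DPR}, a description of the tangent measures, and a multi-scale cut-off on thin oriented strips.

We let a competitor have any divergence, and charge it for the distance to the desired one. The resulting functional is defined for every target measure, and it is subadditive in the target and the domain jointly. In the lower bound, no divergence then has to be corrected. The singular part is handled by inserting the concentrated flow into a constant background $tj$ and averaging over $t$.

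\subsection*{Related work}
From \cite{GMP} we keep the construction of correctors by optimal couplings (Lemma~\ref{lem:corr}; see also \cite{GKMP}) and the usual scheme for the upper bound. The methods of \cite{GMP} were adapted to dynamical transport in \cite{GK}. The use of the subadditive ergodic theorem in homogenisation goes back to \cite{DMM}; see \cite{CDSZ,RZ} for gradient functionals of linear growth. For growth of order $p>1$ in the continuum, the paper \cite{DFF} also relaxes the differential constraint and builds subadditive cell problems. Exact penalisation of Lipschitz problems is a classical device \cite{Cla}, and the way we restrict a field to a compact set is borrowed from the theory of flat chains \cite[\S4.1]{Fed}.

For a fixed integrand, the singular part of the lower bound is treated in \cite{ADM,ADR}, and without rank-one type theorems in \cite{Rin,BCMS}. Our estimate \eqref{eq:increment} is akin to the Jensen-type inequalities for concentrations in \cite{KK,KR}. None of these results is used here. Apart from standard measure theory, we rely only on Kantorovich--Rubinstein duality and the subadditive ergodic theorem.

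\subsection*{Structure of the paper}
Section~\ref{sec:setup} contains the setting and the theorem, and Section~\ref{sec:examples} shows why three side conditions are needed. After an outline in Section~\ref{sec:sketch}, we prove two elementary lemmas in Section~\ref{sec:corr} and construct $f$ in Section~\ref{sec:cell}. Sections~\ref{sec:ub} and~\ref{sec:lb} contain the upper and the lower bound. The appendix verifies that $f$ is the density defined in \cite{GMP}.

\section{General setup and main result}\label{sec:setup}

\subsection{Assumptions}
Let $n=\dim V$. Since all norms are equivalent, we take $V$ and $V\otimes\R^d$ to be Euclidean. We write $|A|=\Lm^d(A)$, and $B(A,r)$ for the open $r$-neighbourhood of $A$. Cubes are open and parallel to the axes. The symbol $\M$ denotes finite measures, and a function $w$ is identified with the measure $w\Lm^d$. Divergences are taken in the sense of distributions on $\R^d$.

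A graph consists of a countable set $\cX\subset\R^d$ and a symmetric set $\cE$ of pairs of distinct vertices. For antisymmetric $J:\cE\to V$, the embedded field and the mass measure are
\[
\iota J:=\frac12\sum_{(x,y)\in\cE}J(x,y)\otimes\frac{y-x}{|y-x|}\,\Hm^1\llcorner[x,y],
\qquad
\sM_J:=\frac12\sum_{(x,y)\in\cE}|J(x,y)|\,\Hm^1\llcorner[x,y],
\]
so that $|\iota J|\le\sM_J$. We call $J$ a \emph{flow} if $\sM_J$ is locally finite and $\DIVE J:=\dive\iota J$ is a finite measure concentrated on $\cX$. Explicitly,
\begin{equation}\label{eq:div}
\sum_{x\in\cX}\phi(x)\cdot\DIVE J(x)=-\frac12\sum_{(x,y)\in\cE}\bigl(\phi(y)-\phi(x)\bigr)\cdot J(x,y)
\quad\text{for }\phi\in C^1_c(\R^d;V).
\end{equation}
For locally summable $J$ this means $\DIVE J(x)=\sum_{y\sim x}J(x,y)$.

Let $(\sigma_z)_{z\in\Z^d}$ be a measure-preserving action on a complete probability space $\Omega$. We are given a random graph $(\cX_\omega,\cE_\omega)$ and a random energy $F_\omega(J,A)\in[0,\infty]$, defined for antisymmetric $J$ and Borel sets $A$. Here ``random'' means that the vertices have a measurable enumeration, in terms of which the edge set and the maps $(\omega,J)\mapsto F_\omega(J,A)$ are measurable. Both objects are \emph{stationary}: the graph of $\sigma_z\omega$ is the graph of $\omega$ translated by $z$, and $F_{\sigma_z\omega}(J(\cdot-z,\cdot-z),A+z)=F_\omega(J,A)$. We usually omit $\omega$. We assume that almost surely, with random constants $R\ge1$, $C_1,c_2>0$ and $C_2\ge0$:
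\begin{itemize}
\item[(G1)] every ball of radius $R$ contains a vertex;
\item[(G2)] any $x,y\in\cX$ are joined by a path of Euclidean length at most $R(|x-y|+1)$;
\item[(G3)] every edge has length at most $R$;
\item[(F1)] $|F(J,A)-F(J',A)|\le C_1\sM_{J-J'}(B(A,R))$;
\item[(F2)] $F(0,A)\le C_2|A|$ and $F(J,A)\ge c_2\sM_J(A)$;
\item[(F3)] $F(J,\cdot)$ is $\sigma$-additive.
\end{itemize}
These are the assumptions of \cite{GMP}, with the radii replaced by a common upper bound. Constants that are valid for $\omega$ are valid for every $\sigma_z\omega$. Up to a null set, $\Omega$ therefore splits into countably many invariant events on each of which the constants can be fixed. Conditioning on these events, we assume that the constants are deterministic.

\subsection{Localisation and rescaling}
For a flow $J$ on $(\eps\cX,\eps\cE)$ put
\[
F_\eps(J,A):=\eps^dF\bigl(\eps^{1-d}J(\eps\,\cdot),A/\eps\bigr).
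\]
Then $F_\eps$ satisfies (F1)--(F3), with $B(A,\eps R)$ in (F1).

Let $U$ be either a bounded Lipschitz domain or $\R^d$; in the latter case we assume $C_2=0$. As $\iota J$ is to be a measure on $\overline U$, we say that $J$ is a \emph{flow in $\overline U$} if it vanishes on all edges with $[x,y]\not\subset\overline U$. For $\nu\in\M(\overline U;V\otimes\R^d)$ let
\[
F_\eps(\nu|m):=\inf\bigl\{F_\eps(J,\overline U): J\text{ is a flow in }\overline U,\ \iota J=\nu,\ \DIVE J=m\bigr\},
\]
where $\inf\emptyset=+\infty$. Unless edges overlap, there is at most one such $J$. Given a Lipschitz function $f:V\otimes\R^d\to[0,\infty)$, set $f^\infty(j):=\limsup_{t\to\infty}f(tj)/t$ and
\[
\bF(\nu,A):=\int_A f\Bigl(\frac{d\nu}{d\Lm^d}\Bigr)\,dx+\int_A f^\infty\Bigl(\frac{d\nu}{d|\nu|}\Bigr)\,d|\nu^s| ,
\]
where $\nu^s$ is the singular part of $\nu$. Let $\bF(\nu|\mu):=\bF(\nu,\overline U)$ if $\dive\nu=\mu$, and $\bF(\nu|\mu):=+\infty$ otherwise. We call $f$ \emph{$\dive$-quasiconvex} if $f(j)|Q|\le\int_Qf(j+h)\,dx$ for all $j$, all cubes $Q$ and all divergence-free $h\in C_c^\infty(Q;V\otimes\R^d)$.

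\subsection{Statement of the main result}
For $m\in\M(\R^d;V)$ of total mass zero, let
\[
\|m\|_\KR:=\sup\Bigl\{\int\phi\cdot dm:\ \phi\in C^1(\R^d;V)\text{ bounded},\ |\nabla\phi|\le1\Bigr\}.
\]
This is at most the $\widetilde{\KR}$-norm used in \cite{GMP}. We consider data $m_\eps\in\M(\eps\cX\cap\overline U;V)$ and $\mu\in\M(\overline U;V)$ of total mass zero, subject to the following side conditions.
\begin{itemize}
\item[(H1)] $\eps\|m_\eps\|_\TV\to0$.
\item[(H2)] There is $\ell<\infty$ with the following property. For each compact $K\subset U$ and all small $\eps$, any two vertices $x,y\in K\cup\{m_\eps\ne0\}$ are joined by a path in $\overline U$ of length at most $\ell(|x-y|+\eps)$.
\item[(H3)] $F_\eps(J,A)\le C_2|A|$ whenever $J$ is a flow in $\overline U$ and $A\cap\overline U=\emptyset$.
\end{itemize}

\begin{theorem}[{Main result; cf.\ \cite[Theorem~2.8]{GMP}}]\label{thm:main}
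Assume \emph{(G1)--(G3)} and \emph{(F1)--(F3)}. There is a random density $f=f_{\omega,\hom}$ such that the following holds almost surely. The function $f$ is Lipschitz, $\dive$-quasiconvex and of linear growth, and $f_{\sigma_z\omega,\hom}=f_{\omega,\hom}$ for all $z\in\Z^d$. Whenever $\|m_\eps-\mu\|_\KR\to0$ and \emph{(H1)--(H3)} hold, the functionals $F_\eps(\cdot|m_\eps)$ $\Gamma$-converge to $\bF(\cdot|\mu)$ in the vague and in the narrow topology of $\M(\overline U;V\otimes\R^d)$. That is:
\begin{itemize}
\item[(i)] if $\nu_\eps\to\nu$ vaguely, then $\liminf_{\eps\to0}F_\eps(\nu_\eps|m_\eps)\ge\bF(\nu|\mu)$;
\item[(ii)] for each $\nu$ there are $\nu_\eps\to\nu$ narrowly with $\limsup_{\eps\to0}F_\eps(\nu_\eps|m_\eps)\le\bF(\nu|\mu)$.
\end{itemize}
\end{theorem}

The exceptional null set does not depend on the data, which may thus be random. If the action is ergodic, $f$ is deterministic. By (F2), sequences of bounded energy are vaguely precompact, so the optimal values converge as well.

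\begin{rem}[The side conditions]
Conditions (H1)--(H3) are not listed in the statement in \cite{GMP}. They enter its proof, and Section~\ref{sec:examples} shows that the statement is false if any of them is left out.
\begin{enumerate}
\item Sections 9 and 10 of \cite{GMP} work with data of bounded total variation, which is stronger than (H1). If distinct vertices are uniformly separated, (H1) is automatic: testing with disjoint bumps of height $c\eps$ at the vertices gives $c\eps\|m_\eps\|_\TV\le\|m_\eps-\mu\|_\KR+c\eps\|\mu\|_\TV$.
\item Conditions (H2) and (H3) always hold for $U=\R^d$.
\item For bounded $U$, Section 7 of \cite{GMP} applies (G2) to all vertices of the localised graph; (H2) asks for less. Section 10 of \cite{GMP} treats $F_\eps(J,\cdot)$ both as a measure on $\overline U$ and as a measure on $\R^d$, which is where (H3) enters. It holds for the edge-based costs of \cite[Section~3]{GMP}. We use it only in (i), and only if $|\nu|(\partial U)>0$.
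\end{enumerate}
\end{rem}

\section{Examples}\label{sec:examples}

In each example exactly one side condition fails, and so does the conclusion of the theorem. We take $d=2$, $V=\R$ and, except in the last example, $F(J,A)=\sM_J(A)$. This section is not used in the proof.

\begin{example}[Large dipoles]
Let $t_z$, $z\in\Z^2$, be independent and uniform in $(0,\frac14)$. Add to the square lattice the vertices $z'=z+t_z(1,1)$, and join $z'$ to $z+(1,1)$ only. Let $U=\R^2$, choose $z=z(\eps)$ with $t_z<\eps$, and put $m_\eps=\eps^{-1}(\delta_{\eps z'}-\delta_{\eps z})$. Then $\|m_\eps\|_\KR\to0$, but (H1) fails. Every admissible flow sends $1/\eps$ through an edge of length at least $\eps$. Hence $F_\eps(\cdot|m_\eps)\ge1$, whereas $\bF(0|0)=0$.
\end{example}

\begin{example}[An isolated vertex]
Take the square lattice and the triangle $U$ with corners $(0,0)$, $(2,1)$, $(1,2)$. No edge at the origin lies in $\overline U$. For $m_\eps=\delta_0-\delta_{x_\eps}$ with $x_\eps\to(1,1)$, condition (H2) fails and $F_\eps(\cdot|m_\eps)\equiv+\infty$. However, $\bF(\cdot|\mu)$ is finite at the unit flow along the diagonal.
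\end{example}

\begin{example}[Energy counted outside the domain]
Take the square lattice, $U=(0,1)^2$ and $F(J,A)=\sM_J(A)+\sM_J(A+e_2)$, which violates (H3). Flows supported well within a set cost twice their mass, so $f(j)\ge2|j|$ by Lemma~\ref{lem:exact}. For $1/\eps\in\N$ and $m_\eps=\mu=\delta_0-\delta_{e_1}$, the unit flow $\nu$ along the bottom side satisfies $F_\eps(\nu|m_\eps)=1$ and $\bF(\nu|\mu)\ge2$.
\end{example}

\section{Sketch of the proof}\label{sec:sketch}

Let $\Phi_\eps(\xi,A)$ be the least cost of a flow supported within $A$, plus $L$ times a distance between its divergence and that of $\xi$. The ergodic theorem gives $\Phi_\eps(j\one_Q,Q)\to f(j)|Q|$. For $L$ large it is cheaper to repair the divergence than to pay the penalty, so near-minimisers have almost the right divergence. Adding them over small cubes gives the upper bound.

For the lower bound, let $\iota J_\eps\to\nu$ and let $\lambda$ be the limit of the energy measures. We build a competitor for $\Phi_\eps(j\one_Q,Q)$ by using $J_\eps$ near a compact set $K$ and optimal cell flows elsewhere. With the constant field $j$ outside $K$, this shows that $f(j)|K|\le\lambda(K)$ up to a small error, provided $\nu$ is close to $j\Lm^d$ on $K$.

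Suppose instead that $|K|=0$ and that $\nu$ is close to $j|\nu|$ on $K$. Let $s$ be a mollification of $\one_K|\nu|$. Then $\one_K\nu+(t-s)j$ has nearly the same divergence as the constant $tj$, so that $\int\bigl(f(tj)-f((t-s)j)\bigr)dx\le\lambda(K)$ up to an error which does not depend on $t$. The average over $t\in(0,T)$ telescopes, and $T\to\infty$ produces $f^\infty(j)|\nu|(K)$.

\section{Correctors and cut-offs}\label{sec:corr}

For $\xi\in\M(\R^d;V\otimes\R^d)$ we use the seminorm
\[
[\xi]:=\sup\Bigl\{\int\nabla\phi\cdot d\xi:\ \phi\in C^1(\R^d;V),\ |\nabla\phi|\le1\Bigr\}.
\]
Since linear $\phi$ are allowed,
\begin{equation}\label{eq:semi}
|\xi(\R^d)|\le[\xi]\le\|\xi\|_\TV .
\end{equation}
Bounded $\phi$ give the same supremum: compose with $v\mapsto v/\sqrt{1+|v|^2/r^2}$ and let $r\to\infty$. If $\dive\xi$ is a finite measure, we may integrate by parts against bounded $\phi$, using cut-offs $\chi(\cdot/r)$. In this case $\dive\xi$ has total mass zero, and
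\begin{equation}\label{eq:moll}
[\xi]=\|\dive\xi\|_\KR,\qquad [\xi-\rho_\delta*\xi]\le\delta\|\dive\xi\|_\TV .
\end{equation}
Here and below $\rho_\delta=\delta^{-d}\rho(\cdot/\delta)$ for a probability density $\rho\in C_c^\infty(B(0,1))$. The \emph{defect} of a flow $J$ of finite mass on $(\eps\cX,\eps\cE)$ relative to $\xi$ is
\[
D_\eps(J,\xi):=[\iota J-\xi]+\eps\|\DIVE J\|_\TV .
\]
It is a seminorm in the pair $(J,\xi)$. The first lemma follows \cite[Section~7]{GMP}.

\begin{lemma}[Correctors]\label{lem:corr}
Let $m\in\M(\eps\cX;V)$ have total mass zero. Suppose that any two atoms $x,y$ of $m$ are joined by a path $P_{xy}$ of length at most $\ell(|x-y|+\eps)$. Then there is a flow $H$ carried by these paths with
\[
\DIVE H=m,\qquad \sM_H(\R^d)\le n\ell\bigl(\|m\|_\KR+\eps\|m\|_\TV\bigr).
\]
For $\ell=\ell_0:=5R^2$ such paths always exist, with $P_{xy}\subset B([x,y],\ell_0\eps)$.
\end{lemma}

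\begin{proof}
Treating the $n$ components separately, we may assume $V=\R$. By Kantorovich--Rubinstein duality \cite[Theorems~1.3 and~1.14]{Vil}, there is a coupling $\pi$ of $m^+$ and $m^-$ such that $\int|x-y|\,d\pi$ equals the supremum of $\int\phi\,dm$ over bounded $1$-Lipschitz $\phi$. By mollification this supremum is $\|m\|_\KR$. The unit flow $J_{xy}$ along $P_{xy}$ has divergence $\delta_x-\delta_y$, so $H=\sum_{x,y}\pi(x,y)J_{xy}$ has the required properties.

For the last claim, cut $[x,y]$ into at most $|x-y|/\eps+1$ pieces of length at most $\eps$. By (G1), move each interior division point by at most $\eps R$ to a vertex. By (G2), join consecutive points by paths of length at most $4R^2\eps$.
\end{proof}

For $\psi\in C_c^\infty(\R^d)$ we write $\hat\psi(x,y):=\frac12(\psi(x)+\psi(y))$.

\begin{lemma}[Cut-off]\label{lem:cut}
Let $J_\eps$ be flows on $(\eps\cX,\eps\cE)$ with $\sup_\eps\sM_{J_\eps}(A)<\infty$ for all bounded $A$. Suppose that $\iota J_\eps\to\nu$ vaguely and
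\begin{equation}\label{eq:data}
\|\DIVE J_\eps-\mu\|_\KR+\eps\|\DIVE J_\eps\|_\TV\to0 .
\end{equation}
Then $\dive\nu=\mu$, and $D_\eps(\hat\psi J_\eps,\psi\nu)\to0$ for every $\psi\in C_c^\infty(\R^d)$.
\end{lemma}

\begin{proof}
The first claim follows by passing to the limit in distributions. From \eqref{eq:div} we obtain the product rule
\[
\DIVE(\hat\psi J_\eps)(x)=\psi(x)\DIVE J_\eps(x)+\frac12\sum_{y\sim x}\bigl(\psi(y)-\psi(x)\bigr)J_\eps(x,y).
\]
The last term has bounded total variation by the mass bound. Thus $\hat\psi J_\eps$ is a flow and $\eps\|\DIVE(\hat\psi J_\eps)\|_\TV\to0$. By (G3), $\|\iota(\hat\psi J_\eps)-\psi\,\iota J_\eps\|_\TV=O(\eps)$. It remains to show that $[\psi\xi_\eps]\to0$ for $\xi_\eps:=\iota J_\eps-\nu$. Let $|\nabla\phi|\le1$ and, without loss of generality, $\phi(0)=0$. Then
\[
\int\psi\nabla\phi\cdot d\xi_\eps=-\int\psi\phi\cdot d(\DIVE J_\eps-\mu)-\int(\phi\otimes\nabla\psi)\cdot d\xi_\eps .
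\]
The first term is at most $C_\psi\|\DIVE J_\eps-\mu\|_\KR$. The second tends to zero uniformly in $\phi$, because the functions $\phi\otimes\nabla\psi$ have a common compact support and are precompact in the uniform norm by the Arzel\`a--Ascoli theorem.
\end{proof}

\section{The penalised cell formula}\label{sec:cell}

A flow $J$ on $(\eps\cX,\eps\cE)$ is said to be \emph{inside} $A$ if it vanishes on all edges with $\dist([x,y],A^c)\le\eps R$. In this case (F1) gives
\begin{equation}\label{eq:local}
F_\eps(J+J',A')=F_\eps(J',A')\qquad\text{for all flows }J'\text{ and all }A'\subset A^c .
\end{equation}

\begin{defi}
Fix $L:=1+C_1n\ell_0$. For $\xi\in\M(\R^d;V\otimes\R^d)$ and a bounded Borel set $A$, let
\[
\Phi_\eps(\xi,A):=\inf\bigl\{F_\eps(J,A)+L\,D_\eps(J,\xi):\ J\text{ is a flow inside }A\bigr\}.
\]
\end{defi}

We have
\begin{gather}
0\le\Phi_\eps(0,A)\le C_2|A|,\qquad |\Phi_\eps(\xi,A)-\Phi_\eps(\xi',A)|\le L[\xi-\xi'],\label{eq:lip}\\
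\Phi_\eps(\xi+\xi',A\cup A')\le\Phi_\eps(\xi,A)+\Phi_\eps(\xi',A')\qquad\text{if }A\cap A'=\emptyset.\label{eq:sub}
\end{gather}
For \eqref{eq:lip}, use $J=0$ and the triangle inequality. For \eqref{eq:sub}, add two competitors and use (F3) and \eqref{eq:local}.

We use the subadditive ergodic theorem of Akcoglu and Krengel \cite{AK} in the following form; see \cite[Proposition~1]{DMM} and \cite[Theorem~4.1]{LM}. \emph{Let $Y_\omega(A)$, for bounded Borel sets $A$, be measurable in $\omega$ and subadditive on disjoint sets. Assume that $Y_{\sigma_z\omega}(A+z)=Y_\omega(A)$ for $z\in\Z^d$, and that $0\le Y_\omega(A)\le c|A|$ for a constant $c$. Then there is a random variable $y$ such that, almost surely, $Y_\omega(tQ)/|tQ|\to y(\omega)$ as $t\to\infty$ for every cube $Q$.}

\begin{prop}[The homogenised density]\label{prop:f}
Almost surely, for all $j\in V\otimes\R^d$ and all cubes $Q$, the limit
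\begin{equation}\label{eq:f}
f(j):=\lim_{\eps\to0}\frac{\Phi_\eps(j\one_Q,Q)}{|Q|}
\end{equation}
exists and is independent of $Q$. The function $f$ is $L$-Lipschitz and invariant under $(\sigma_z)$, and $f(0)\le C_2$.
\end{prop}

\begin{proof}
Put $Y_\omega(A):=\Phi_1(j\one_A,A)$. After enumerating the vertices, $(J,\DIVE J)$ is a point of the Polish space $V^{\N\times\N}\times V^\N$. The constraints and the objective are jointly measurable in this point and $\omega$, since countably many test functions suffice. Hence $Y_\omega(A)$ is measurable by the measurable projection theorem. The other hypotheses of the ergodic theorem follow from stationarity, \eqref{eq:lip} and \eqref{eq:sub}, with $c=C_2+L|j|$.

By scaling, $\Phi_\eps(j\one_Q,Q)=\eps^dY_\omega(Q/\eps)$. This gives \eqref{eq:f} for a countable dense set of $j$. By \eqref{eq:lip} it extends to all $j$, and the stated bounds hold. Finally, for cubes $Q'\Subset Q$ and large $t$,
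\[
Y_{\sigma_z\omega}(tQ)=Y_\omega(tQ-z)\le Y_\omega(tQ')+c\,t^d|Q\setminus Q'| .
\]
Letting $t\to\infty$ and $Q'\uparrow Q$ gives $f_{\sigma_z\omega}\le f_\omega$. The reverse inequality follows by symmetry.
\end{proof}

From now on $\omega$ is fixed so that \eqref{eq:f} holds. Note that $f^\infty$ is $L$-Lipschitz as well.

\begin{lemma}[Integrable fields]\label{lem:L1}
For every bounded open set $O$ and $w\in L^1(O;V\otimes\R^d)$,
\[
\limsup_{\eps\to0}\Phi_\eps(w\one_O,O)\le\int_Of(w)\,dx .
\]
In particular, $f$ is $\dive$-quasiconvex.
\end{lemma}

\begin{proof}
Both sides are $L$-Lipschitz in $w\in L^1$, so we may take $w=\sum_ij_i\one_{Q_i}$ with finitely many disjoint cubes $Q_i\subset O$. By \eqref{eq:lip}--\eqref{eq:f}, the left-hand side is at most $\sum_if(j_i)|Q_i|+C_2|O\setminus\bigcup_iQ_i|$. Adding cubes with $j_i=0$ makes the last term arbitrarily small.

If $h\in C_c^\infty(Q;V\otimes\R^d)$ is divergence-free, then $[h]=0$. Hence $\Phi_\eps(j\one_Q,Q)=\Phi_\eps((j+h)\one_Q,Q)$, and $f(j)|Q|\le\int_Qf(j+h)\,dx$ follows.
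\end{proof}

\begin{lemma}[The penalty vanishes]\label{lem:exact}
For every $j$ and every cube $Q$ there are flows $J_\eps$ inside $Q$ with
\[
F_\eps(J_\eps,Q)\to f(j)|Q|\qquad\text{and}\qquad D_\eps(J_\eps,j\one_Q)\to0 .
\]
In particular, $\iota J_\eps(Q)\to j|Q|$ and $f(j)\ge c_2|j|$.
\end{lemma}

\begin{proof}
Choose $J_\eps$ inside $Q$ such that $F_\eps(J_\eps,Q)+Ld_\eps\to f(j)|Q|$, where $d_\eps:=D_\eps(J_\eps,j\one_Q)$. The distribution $b:=\dive(j\one_Q)$ is a finite measure on $\partial Q$. Let $b_\eps$ be its image under a Borel map that moves each point by at most $\eps R$ to a vertex. Then $\|b_\eps-b\|_\KR+\eps\|b_\eps\|_\TV=O(\eps)$. Lemma~\ref{lem:corr} gives a flow $H_\eps$, supported within distance $O(\eps)$ of $Q$, with
\[
\DIVE(J_\eps+H_\eps)=b_\eps,\qquad\sM_{H_\eps}(\R^d)\le n\ell_0d_\eps+O(\eps).
\]
Thus $D_\eps(J_\eps+H_\eps,j\one_Q)=O(\eps)$. Let $Q'\Supset Q$ be a cube. For small $\eps$ the flow $J_\eps+H_\eps$ is inside $Q'$. Using (F1), \eqref{eq:local} and $C_1n\ell_0=L-1$, we get
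\[
\Phi_\eps(j\one_{Q'},Q')\le F_\eps(J_\eps,Q)+(L-1)d_\eps+(C_2+L|j|)\,|Q'\setminus Q|+O(\eps).
\]
The left-hand side tends to $f(j)|Q'|\ge f(j)|Q|$. Hence $\limsup_\eps d_\eps\le(C_2+L|j|)|Q'\setminus Q|$, and $Q'\downarrow Q$ gives $d_\eps\to0$. The final claims follow from \eqref{eq:semi} and (F2).
\end{proof}

All properties of $f$ asserted in Theorem~\ref{thm:main} are now proved.

\section{The upper bound}\label{sec:ub}

Let $\|\xi\|_\BL$ be the supremum of $\int\varphi\cdot d\xi$ over $1$-Lipschitz $\varphi$ with $|\varphi|\le1$. For measures of uniformly bounded total variation, convergence in this norm implies vague convergence. Functions on $U$ are extended by zero.

\subsection{Approximation by integrable fields}

\begin{lemma}\label{lem:smooth}
Let $\nu\in\M(\overline U;V\otimes\R^d)$ be such that $\dive\nu$ is a finite measure, and let $\eta>0$. There is $w\in L^1(U;V\otimes\R^d)$ with
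\begin{equation}\label{eq:w}
\|w-\nu\|_\BL<\eta,\qquad[w-\nu]<\eta,\qquad\int_Uf(w)\,dx<\bF(\nu,\overline U)+\eta .
\end{equation}
\end{lemma}

\begin{proof}
If $U$ is bounded, choose finitely many $0\le\chi_k\in C_c^\infty(\R^d)$ with sum $1$ on $\overline U$, and mollifiers $\rho^k$, such that
\[
(\overline U\cap\supp\chi_k)+\supp\rho^k_\delta\subset U\qquad\text{for all small }\delta .
\]
This is possible because $U$ is Lipschitz: in a boundary chart, take $\rho^k$ supported in an inward cone. If $U=\R^d$, use only $\chi_1=1$. The operator $S_\delta\xi:=\sum_k\rho^k_\delta*(\chi_k\xi)$ is a positive contraction from $\M(\overline U)$ to $L^1(U)$, and $S_\delta a\to a$ for $a\in L^1(U)$. Moreover $\|S_\delta\nu-\nu\|_\BL\le\delta\|\nu\|_\TV$, and $[S_\delta\nu-\nu]=O(\delta)$ by \eqref{eq:moll} applied to each $\chi_k\nu$.

Let $a:=d\nu/d\Lm^d$ and $\theta:=|\nu^s|$. We can take $w=S_\delta\nu$ once we show that
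\begin{equation}\label{eq:usc}
\limsup_{\delta\to0}\int_Uf\bigl(a+S_\delta(p\theta)\bigr)\,dx\le\int_Uf(a)\,dx+\int f^\infty(p)\,d\theta
\end{equation}
for all $p\in L^1(\theta;V\otimes\R^d)$. Both sides are $L$-Lipschitz in $p$. By inner regularity we may assume $p=\sum_ij_i\one_{K_i}$ with finitely many disjoint compact sets $K_i$ of Lebesgue measure zero. Given $\gamma>0$, there is $C_\gamma$ with
\[
f(tj_i)\le t\bigl(f^\infty(j_i)+\gamma\bigr)+C_\gamma\qquad\text{for all }t\ge0\text{ and all }i.
\]
The nonnegative function $S_\delta(\one_{K_i}\theta)$ vanishes outside $B(K_i,\delta)$, and these sets are disjoint for small $\delta$. If $E_\delta$ denotes their union, the integral on the left of \eqref{eq:usc} is therefore at most
\[
\int_Uf(a)\,dx+\int_{E_\delta}\bigl(L|a|+C_\gamma\bigr)\,dx+\sum_i\bigl(f^\infty(j_i)+\gamma\bigr)\theta(K_i).
\]
Since $|E_\delta|\to0$, we conclude by letting $\delta\to0$ and then $\gamma\to0$.
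\end{proof}

\subsection{Proof of the upper bound}

\begin{prop}\label{prop:ub}
Assume $\|m_\eps-\mu\|_\KR\to0$, \emph{(H1)} and \emph{(H2)}. Let $\nu\in\M(\overline U;V\otimes\R^d)$ satisfy $\dive\nu=\mu$. Then for small $\eps$ there are flows $J_\eps$ in $\overline U$ with $\DIVE J_\eps=m_\eps$, such that $\iota J_\eps\to\nu$ vaguely and $\limsup_\eps F_\eps(J_\eps,\overline U)\le\bF(\nu,\overline U)$.
\end{prop}

\begin{proof}
Fix $\eta\in(0,1)$; the constants $C$ below do not depend on $\eta$. The conditions \eqref{eq:w} are open in $L^1(U)$. We may thus take $w=\sum_ij_i\one_{Q_i}$ with finitely many disjoint cubes $Q_i\Subset U$ of diameter at most $\eta$. If $U$ is bounded, we add cubes with $j_i=0$ until $C_2|U\setminus\bigcup_iQ_i|\le\eta$.

Let $J^i_\eps$ be given by Lemma~\ref{lem:exact} for $j_i$ and $Q_i$, and put $I_\eps:=\sum_iJ_\eps^i$. Then $D_\eps(I_\eps,w)\to0$, and \eqref{eq:local} gives
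\[
\limsup_{\eps\to0}F_\eps(I_\eps,\overline U)\le\sum_if(j_i)|Q_i|+\eta\le\bF(\nu,\overline U)+2\eta .
\]
Every measure $\xi$ on $Q_i$ satisfies $\|\xi\|_\BL\le|\xi(Q_i)|+\eta\|\xi\|_\TV$. Applying this to $\iota J^i_\eps-j_i\one_{Q_i}$ and using (F2), we find
\[
\limsup_{\eps\to0}\|\iota I_\eps-w\|_\BL\le\frac{2\eta}{c_2}\sum_if(j_i)|Q_i|\le C\eta .
\]
It remains to correct the divergence. By \eqref{eq:moll},
\begin{multline*}
\|m_\eps-\DIVE I_\eps\|_\KR+\eps\|m_\eps-\DIVE I_\eps\|_\TV\\
\le\|m_\eps-\mu\|_\KR+\eps\|m_\eps\|_\TV+[\nu-w]+D_\eps(I_\eps,w)\le\eta+o(1).
\end{multline*}
Lemma~\ref{lem:corr} and (H2) provide flows $H_\eps$ in $\overline U$ with $\DIVE H_\eps=m_\eps-\DIVE I_\eps$ and mass at most $n\ell\eta+o(1)$. Then $J_\eps:=I_\eps+H_\eps$ has divergence $m_\eps$, and by (F1),
\[
\limsup_{\eps\to0}F_\eps(J_\eps,\overline U)\le\bF(\nu,\overline U)+C\eta,\qquad
\limsup_{\eps\to0}\|\iota J_\eps-\nu\|_\BL\le C\eta .
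\]
Now let $\eta=\eta(\eps)\to0$ slowly enough. The masses stay bounded by (F2), so $\iota J_\eps\to\nu$ vaguely.
\end{proof}

\section{The lower bound}\label{sec:lb}

\subsection{A local lower bound}

\begin{prop}\label{prop:lb}
Let $J_\eps$ be flows with $\sup_\eps\sM_{J_\eps}(\R^d)<\infty$ that satisfy \eqref{eq:data}, and let $\iota J_\eps\to\nu$ vaguely. Then $\bF(\nu,O)\le\liminf_\eps F_\eps(J_\eps,O)$ for every open set $O\subset\R^d$.
\end{prop}

\begin{proof}
The measures $F_\eps(J_\eps,\cdot)$ are locally uniformly bounded by (F1) and (F2). Pass to a sequence that realises the lower limit and along which they converge vaguely to a measure $\lambda$. By (F2), $c_2|\nu|\le\lambda$. Since $\lambda(O)\le\liminf_\eps F_\eps(J_\eps,O)$, it suffices to prove that $\bF(\nu,\cdot)\le\lambda$.

\smallskip
\noindent\emph{Step 1 (The comparison inequality).} We claim that for every cube $Q$, compact set $K\subset Q$, tensor $j$ and $w\in L^1(Q;V\otimes\R^d)$,
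\begin{equation}\label{eq:key}
f(j)|Q|\le\lambda(K)+\int_{Q\setminus K}f(w)\,dx+L\bigl[\one_K\nu+w\one_{Q\setminus K}-j\one_Q\bigr].
\end{equation}
Let $K_r:=\{\dist(\cdot,K)\le r\}$, with $r$ so small that $K_r\subset Q$. Take $\psi\in C_c^\infty(B(K,r))$ with $0\le\psi\le1$ and $\psi=1$ on $K_{r/2}$. For small $\eps$, the flow $\hat\psi J_\eps$ is inside $K_r$, and it agrees with $J_\eps$ on all edges that meet $K_{r/3}$. Writing $\Sigma:=\{r/3\le\dist(\cdot,K)\le2r\}$, we infer from (F1) and (F2) that
\[
F_\eps(\hat\psi J_\eps,K_r)\le F_\eps(J_\eps,K_r)+\frac{C_1}{c_2}F_\eps(J_\eps,\Sigma).
\]
By Lemma~\ref{lem:cut}, $D_\eps(\hat\psi J_\eps,\one_K\nu)\le|\nu|(K_r\setminus K)+o(1)$. Since $K_r$ and $\Sigma$ are compact,
\[
\limsup_{\eps\to0}\Phi_\eps(\one_K\nu,K_r)\le\lambda(K)+C\lambda(K_{2r}\setminus K)
\]
with $C$ independent of $r$. On the other hand, \eqref{eq:lip} and \eqref{eq:sub} give
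\[
\Phi_\eps(j\one_Q,Q)\le\Phi_\eps(\one_K\nu,K_r)+\Phi_\eps(w\one_{Q\setminus K_r},Q\setminus K_r)+L\bigl[\one_K\nu+w\one_{Q\setminus K_r}-j\one_Q\bigr].
\]
Let $\eps\to0$, using \eqref{eq:f} and Lemma~\ref{lem:L1}, and then let $r\to0$. This proves \eqref{eq:key}.

\smallskip
\noindent\emph{Step 2 (The absolutely continuous part).} The choice $w=j$ in \eqref{eq:key} yields, for every compact $K$,
\begin{equation}\label{eq:ac}
f(j)|K|\le\lambda(K)+L\,|\nu-j\Lm^d|(K).
\end{equation}

\smallskip
\noindent\emph{Step 3 (The singular part).} We claim that for every compact $K$ with $|K|=0$,
\begin{equation}\label{eq:sing}
f^\infty(j)\,|\nu|(K)\le\lambda(K)+L\,\bigl|\nu-j|\nu|\bigr|(K).
\end{equation}
Put $g(t):=f(tj)$ for $t\in\R$, and $s:=\rho_\delta*(\one_K|\nu|)$. The function $s$ is bounded and nonnegative, with integral $|\nu|(K)$. Take a cube $Q\supset K\cup\supp s$, and apply \eqref{eq:key} with $tj$ in place of $j$ and $w=(t-s)j$. As $|K|=0$, we obtain
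\begin{equation}\label{eq:increment}
\int_Q\bigl(g(t)-g(t-s(x))\bigr)\,dx\le\lambda(K)+L[\one_K\nu-sj]\qquad\text{for all }t\in\R .
\end{equation}
Since $g$ is Lipschitz and $s$ is bounded, there is $C_\delta$, independent of $T>0$ and $x$, with
\[
\int_0^T\bigl(g(t)-g(t-s(x))\bigr)\,dt=\int_0^{s(x)}\bigl(g(T-\tau)-g(-\tau)\bigr)\,d\tau\ge s(x)\bigl(g(T)-C_\delta\bigr).
\]
Average \eqref{eq:increment} over $t\in(0,T)$ and take the upper limit as $T\to\infty$. By the definition of $f^\infty$,
\[
f^\infty(j)\,|\nu|(K)\le\lambda(K)+L[\one_K\nu-sj].
\]
To estimate the last term, let $\psi\in C_c^\infty(\R^d)$. Then $\dive(\psi\nu)=\psi\mu+\nu\nabla\psi$ is a finite measure. Inserting $\psi\nu$, $\rho_\delta*(\psi\nu)$ and $\rho_\delta*(\one_K\nu)$, we get from \eqref{eq:semi} and \eqref{eq:moll}
\[
[\one_K\nu-sj]\le2\|(\one_K-\psi)\nu\|_\TV+\delta\|\dive(\psi\nu)\|_\TV+\bigl|\nu-j|\nu|\bigr|(K).
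\]
Letting first $\delta\to0$ and then $\psi\to\one_K$ in $L^1(|\nu|)$ proves \eqref{eq:sing}.

\smallskip
\noindent\emph{Step 4 (Removing the constant $j$).} Let $Z$ be a Borel set with $|Z|=0$ that carries $\nu^s$, and write $\nu=q\theta$ with $\theta:=\Lm^d+|\nu^s|$. Since $f$ and $f^\infty$ are $L$-Lipschitz, \eqref{eq:ac} and \eqref{eq:sing} show that
\[
\bF(\nu,K)\le\lambda(K)+2L\int_K|q-j|\,d\theta
\]
for all $j$ and all compact $K$ contained in $Z^c$ or in $Z$. By inner regularity and additivity, the same holds for all bounded Borel sets. Given such a set $A$ and $\eta>0$, split $A$ into countably many pieces on each of which $q$ is within $\eta$ of a constant. Summing gives $\bF(\nu,A)\le\lambda(A)+2L\eta\,\theta(A)$, and we let $\eta\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The properties of $f$ were established in Section~\ref{sec:cell}.

(i) Suppose that the lower limit is finite. Along a sequence, it is the limit of $F_\eps(J_\eps,\overline U)$ for flows $J_\eps$ in $\overline U$ with $\iota J_\eps=\nu_\eps$ and $\DIVE J_\eps=m_\eps$. Their masses are bounded by (F2), and \eqref{eq:data} holds by (H1). Hence $\dive\nu=\mu$ by Lemma~\ref{lem:cut}. If $|\nu|(\partial U)=0$, in particular if $U=\R^d$, the claim is Proposition~\ref{prop:lb} with $O=U$. Otherwise we take $O=B(U,r)$ and use (H3) to obtain
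\[
\bF(\nu,\overline U)\le\liminf_{\eps\to0}F_\eps(J_\eps,O)\le\lim_{\eps\to0}F_\eps(J_\eps,\overline U)+C_2|O\setminus\overline U| .
\]
The claim follows as $r\to0$.

(ii) If $\dive\nu\ne\mu$, take $\nu_\eps=\nu$. Otherwise take $\nu_\eps=\iota J_\eps$ from Proposition~\ref{prop:ub}. For bounded $U$, vague and narrow convergence on $\overline U$ coincide. For $U=\R^d$, (F2) and the two propositions give
\[
c_2\limsup_{\eps\to0}|\nu_\eps|\bigl(B(0,r)^c\bigr)\le\bF(\nu,\R^d)-\bF\bigl(\nu,B(0,r)\bigr).
\]
The right-hand side vanishes as $r\to\infty$, so the convergence is narrow. \qed

\appendix
\section{Comparison with the original cell formula}

We check that $f$ is the density of \cite[Section~6]{GMP}. Fix $j$ and a cube $Q$. A uniform flow in the sense of \cite[Definition~5.1]{GMP} provides divergence-free flows $G_\eps$ such that $\iota G_\eps\to j\Lm^d$ vaguely and $\limsup_\eps\sM_{G_\eps}(K)\le C|K|$ for compact $K$. The density in \cite{GMP} is the limit of $g_\eps/|Q|$, where
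\[
g_\eps:=\inf\bigl\{F_\eps(G_\eps+I,Q):\ I\text{ is a flow inside }Q,\ \DIVE I=0\bigr\}.
\]

\begin{prop}
For every such family $G_\eps$ we have $g_\eps\to f(j)|Q|$.
\end{prop}

\begin{proof}
Take a cube $Q'\Subset Q$ and $\psi\in C_c^\infty(Q)$ with $0\le\psi\le1$ and $\psi=1$ near $\overline{Q'}$. Put $\beta:=|Q\setminus Q'|$. Then $D_\eps(\hat\psi G_\eps,\psi j)\to0$ by Lemma~\ref{lem:cut}, and the mass of $(1-\hat\psi)G_\eps$ in $B(Q,\eps R)$ is at most $C\beta+o(1)$.

Let $I$ be admissible for $g_\eps$. For small $\eps$, the flow $\hat\psi G_\eps+I$ is inside $Q$ and has the same defect as $\hat\psi G_\eps$. Using it in $\Phi_\eps(j\one_Q,Q)$, we get $f(j)|Q|\le\liminf_\eps g_\eps+C\beta$ from (F1).

Conversely, let $J_\eps$ be given by Lemma~\ref{lem:exact} for $j$ and $Q'$. For small $\eps$, Lemma~\ref{lem:corr} yields $H_\eps$ inside $Q$ with $\DIVE H_\eps=\DIVE(\hat\psi G_\eps-J_\eps)$ and mass at most $C\beta+o(1)$. Then $I:=J_\eps+H_\eps-\hat\psi G_\eps$ is admissible, and $G_\eps+I=J_\eps+H_\eps+(1-\hat\psi)G_\eps$. By (F1) and \eqref{eq:local}, $\limsup_\eps g_\eps\le f(j)|Q'|+C\beta$. It remains to let $Q'\uparrow Q$.
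\end{proof}

\end{document}
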